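\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\br{\mathbf{r}}
\def\bn{\mathbf{n}}
\def\bs{\mathbf{s}}

\begin{document}

\title{Exact scaling law of the anisotropic flow generated by energy loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that parton energy loss in an elliptic medium implies a closed relation between $v_2$, $v_4$ and the suppression factor. It holds to all orders in the eccentricity and the opacity, for any density profile, and with path-length fluctuations included. The $\tau^{1/3}$ law of Andr\'es, Braun and Pajares and the Arleo--Falmagne relation between $v_2$ and the slope of $R_{AA}$ are its lowest-order limits. For media of arbitrary shape we derive a sum rule for every harmonic, independent of the strength of the quenching and of the quenching weights. We also prove that a uniform convex overlap, or any log-concave medium that absorbs its own partons, gives $|v_2|\le 1/3$ at every opacity, and that this limit is optimal. We discuss small systems, high $p_T$ and the triangular flow.
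\end{abstract}

\maketitle

\section{Introduction}

A parton leaving the overlap of two nuclei loses an amount of energy that depends on its direction, and so converts the shape of the overlap into anisotropic flow \cite{wang}. Scaling laws help to separate this geometrical effect from the details of the interaction. The RHIC and LHC data on $v_2/(\epsilon Q_sL)$ fall on one curve as a function of $\tau=p_T^2/Q_s^2$, where $\epsilon$ is the eccentricity, $Q_s$ the saturation momentum and $L$ the size of the overlap \cite{admps}. Andr\'es, Braun and Pajares \cite{abp} attributed this to energy loss in the field of color strings \cite{bpv}. From an estimate at weak quenching they obtained
\beq
\frac{v_2}{\epsilon Q_sL}\sim\tau^{1/3}.
\label{abp}
\eeq
For hard particles with an energy loss proportional to $L^\beta$, Arleo and Falmagne \cite{af} later found
\beq
\frac{v_2}{\epsilon}\simeq\frac{\beta}{2}\,\frac{\partial\ln R_{AA}}{\partial\ln p_T}.
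\label{af}
\eeq
This is not restricted to weak quenching, but it is of first order in $\epsilon$, and its derivation assigns one average path length to each direction. Related approximate formulas exist for jets \cite{mpt} and for the ratio $v_2/(1-R_{AA})$ \cite{djor}. For strong quenching, Shuryak \cite{shuryak} found numerically that $v_2$ tends to a geometrical limit. Voloshin \cite{voloshin} gave this limit in closed form for a sharp almond, and other profiles were studied numerically in \cite{drees}.

In this paper we derive the exact law of which Eqs.~(\ref{abp}) and (\ref{af}) are approximations, together with its analogue for every even harmonic. We then give up elliptic symmetry. We obtain a sum rule for arbitrary geometry, and we prove an upper limit on $v_2$ that is valid at finite opacity. To our knowledge these three results are new.

\section{Universal scaling law}

The scaling law is
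\beq
v_2+\varepsilon_2v_4=\frac{\varepsilon_2}{4R}\,D\big[R\,(1-v_4)\big].
\label{law}
\eeq
It is the case $n=2$, with $v_0=1$, of the relations
\beq
2n\,Rv_n=\varepsilon_2\Big[(D-n+2)(Rv_{n-2})-(D+n+2)(Rv_{n+2})\Big],\qquad n=2,4,\dots
\label{tower}
\eeq

Here $R$ and $v_n$ are defined from the ratio $Y(\phi)$ of the quenched to the unquenched yield at transverse momentum $p$,
\beq
R=\langle Y\rangle,\qquad Rv_n=\langle Y\cos n\phi\rangle,\qquad
Y(\phi)=\overline{\int d^2r\,S(\br)\,W}.
\label{yield}
\eeq
Brackets denote the average over the azimuth $\phi$, measured from a reference axis of the event, and the bar denotes the average over events. For hard particles $R=R_{AA}$. Partons are produced isotropically with the normalized distribution $S(\br)$. They move along straight lines $\br+t\bn$, with $\bn=(\cos\phi,\sin\phi)$, through a medium of density $\rho(\br,t)$. The quenching factor $W$ may be any $p$-dependent functional of the history $t\mapsto\rho(\br+t\bn,t)$. It thus includes coherence effects, fluctuations of the energy loss and fragmentation.

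Equations (\ref{law}) and (\ref{tower}) hold for \emph{elliptic} media, that is, when
\beq
S(\br)=\frac{S_0(M^{-1}\br)}{a_xa_y},\qquad \rho(\br,t)=\rho_0(M^{-1}\br,t),\qquad M={\rm diag}(a_x,a_y),
\label{elliptic}
\eeq
and the ensemble of pairs $(S_0,\rho_0)$ is invariant under rotations. The two profiles may differ from each other, and single events may be lumpy. The eccentricities and the size are
\beq
\epsilon=\frac{a_y-a_x}{a_y+a_x},\qquad
\varepsilon_2=\frac{a_y^2-a_x^2}{a_y^2+a_x^2}=\frac{2\epsilon}{1+\epsilon^2},\qquad
\Lambda=\frac{2a_xa_y}{a_x+a_y}.
\label{ecc}
\eeq
For an ellipse $\epsilon$ coincides with the eccentricities used in \cite{abp} and \cite{af}, while $\varepsilon_2$ is the usual second-moment eccentricity. The operator $D$ is $-\partial/\partial\ln\Lambda$ at fixed $\epsilon$, $S_0$ and $\rho_0$. The yield is assumed to depend smoothly on $\Lambda$.

The operator $D$ becomes measurable when the quenching has the scaling form
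\beq
W=f(\xi\chi),\qquad \xi\propto p^{a},\quad a\ne0,
\label{scal}
\eeq
where the opacity $\chi$ of the path does not depend on $p$. For $\chi=\int_0^\infty dt\,t^{\beta-1}\rho(\br+t\bn)$, in which the power of $t$ also accounts for longitudinal expansion, one has
\beq
D=-\frac{\beta}{a}\,\frac{\partial}{\partial\ln p}.
\label{Dp}
\eeq
The string model of \cite{abp} has $\beta=1$ and $a=2/3$, and the model of \cite{af} has $a=-1$. Neither the profiles nor the function $f$ appear in the law.

Our second result needs no symmetry. Let Eq.~(\ref{scal}) hold with $f$ falling monotonically from 1 to 0. Let $\chi(\br,\phi)>0$ be arbitrary, with a finite average of $|\ln\chi|$. Then for every $n\ge1$
\beq
\Sigma_n\equiv\int_0^\infty\frac{d\xi}{\xi}\,Rv_n
=-\Big\langle\cos n\phi\ \overline{\int d^2r\,S(\br)\ln\chi(\br,\phi)}\Big\rangle .
\label{sum}
\eeq

In the string picture the same strings emit and absorb. We call a medium \emph{self-absorbing} if
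\beq
S=\rho,\qquad W=w(\chi),\qquad \chi=\int_0^\infty dt\,\rho(\br+t\bn),
\label{self}
\eeq
where $w\ge0$ is bounded and nonincreasing, and may depend on $p$ in any way. For a uniform convex overlap this covers every quenching factor that decreases with the path length. Our third result is that a self-absorbing medium obeys
\beq
|v_2|\le\frac13
\label{limit}
\eeq
whenever all one-dimensional projections of $\rho$ are unimodal. The constant cannot be lowered.

Projections of log-concave functions are log-concave \cite{prekopa}, and hence unimodal. Therefore Eq.~(\ref{limit}) applies to all uniform convex overlaps. It also applies to any positive power of $T_AT_B$, the product of the thickness functions of two hard-sphere or Woods--Saxon nuclei.

\section{Energy loss}

\subsection{Elliptic media}

We undo the stretch by putting $\br=M\bs$ in Eq.~(\ref{yield}). Write $M^{-1}\bn=\bn'/\ell$, with $\bn'$ a unit vector. The history seen by the parton is then $\rho_0(\bs+t\bn'/\ell,t)$, and $\bs$ is distributed according to $S_0$. By rotational invariance the event average does not depend on $\bn'$. Hence
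\beq
Y(\phi)=F\big(\ell(\phi)\big),\qquad
\ell(\phi)=\Big(\frac{\cos^2\phi}{a_x^2}+\frac{\sin^2\phi}{a_y^2}\Big)^{-1/2}
=\frac{\Lambda}{|1+\epsilon e^{2i\phi}|},
\label{round}
\eeq
where $F(\ell)$ is the suppression factor of the round medium $a_x=a_y=\ell$. No path has been replaced by an average, since $F$ contains the whole distribution of paths.

Because $\ell\propto\Lambda(1+\varepsilon_2\cos2\phi)^{-1/2}$, we have
\beq
DY=-\ell F'(\ell),\qquad
\partial_\phi Y=\ell F'(\ell)\,\frac{\varepsilon_2\sin2\phi}{1+\varepsilon_2\cos2\phi}.
\eeq
The unknown function $F$ can now be eliminated:
\beq
(1+\varepsilon_2\cos2\phi)\,\partial_\phi Y=-\varepsilon_2\sin2\phi\;DY.
\eeq
We multiply by $\sin n\phi$, average over $\phi$ and integrate by parts on the left. With $c_n=Rv_n$ this gives
\beq
nc_n+\frac{\varepsilon_2}{2}\big[(n-2)c_{n-2}+(n+2)c_{n+2}\big]
=\frac{\varepsilon_2}{2}\,D(c_{n-2}-c_{n+2}),
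\eeq
which is Eq.~(\ref{tower}). For the opacity written above Eq.~(\ref{Dp}), the substitution $t=\ell t'$ shows that $F$ depends only on $\xi\ell^\beta$. This proves Eq.~(\ref{Dp}).

To express the harmonics through $R$ alone, write Eq.~(\ref{round}) as the Taylor expansion $Y=|1+\epsilon e^{2i\phi}|^DF(\Lambda)$. Order by order in $\epsilon$ this gives $c_{2m}=\sum_k\binom{D/2}{k}\binom{D/2}{k+m}\epsilon^{2k+m}F$. Eliminating $F$ in favor of $c_0=R$, we find
\begin{align}
Rv_2&=\frac{\epsilon}{2}\,DR-\frac{\epsilon^3}{16}\,D^2(D+2)R+O(\epsilon^5),\label{v2}\\
Rv_4&=\frac{\epsilon^2}{8}\,D(D-2)R+O(\epsilon^4).\label{v4}
\end{align}
For $a=-1$ the first term of Eq.~(\ref{v2}) is Eq.~(\ref{af}).

As a check far from this limit, take an opaque uniform ellipse. It emits from its surface, so that $F\propto1/\ell$ and $DY=Y$. For $\epsilon\to1$ one has $Y\propto|\cos\phi|$, which gives $v_2=1/3$ and $v_4=-1/15$. Both sides of Eq.~(\ref{law}) equal $4/15$, whereas the first-order formula would give $v_2=1/2$.

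\subsection{Scaling function of the string model}

Consider one self-absorbing event. We label the lines parallel to $\bn$ by $u=y\cos\phi-x\sin\phi$, and call $X(u,\phi)$ the integral of $\rho$ along such a line. This projection is the probability density of $u$. Along the line $d\chi=-\rho\,dt$, so that
\beq
Y(\phi)=\int du\int_0^{X(u,\phi)}d\chi\,w(\chi).
\label{chord}
\eeq
This is the chord method of neutron transport \cite{case}. Reversing $\bn$ leaves the line integrals unchanged, and therefore
\beq
Y(\phi+\pi)=Y(\phi).
\label{recip}
\eeq

In the model of \cite{abp} the partons are produced with the spectrum $e^{-p_0/T}$. To first order in the quenching coefficient $\bar\kappa$, the initial and final momenta for a path of length $l$ are related by $p_0=p+\bar\kappa p^{2/3}T^{4/3}l$. Thus
\beq
w=e^{-\xi l},\qquad \xi=\bar\kappa\,p^{2/3}T^{1/3}.
\eeq

The overlap is an almond rather than an ellipse, but this does not affect $v_2$ at first order in the deformation. To see this, let a uniform convex overlap of area $A$ have the boundary $r_0[1+\eta(\vartheta)]$. By Eq.~(\ref{chord}), an element $dA$ added at the boundary increases $AY$ by $w\,dA$, with $w$ evaluated for the whole chord through that element. To first order in $\eta$ the change of $AY$ is therefore
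\beq
r_0^2\int_0^{2\pi}d\vartheta\;\eta(\vartheta)\,e^{-2\xi r_0|\cos(\vartheta-\phi)|}.
\eeq
This is a convolution, so $v_2$ depends only on the second harmonic of $\eta$. With the eccentricity of \cite{abp} that harmonic is $-\epsilon\cos2\vartheta$, the same as for an ellipse.

It remains to evaluate the first term of Eq.~(\ref{v2}) for a disc. The probability of a path longer than $l$ is the fractional overlap of two discs displaced by $l$. Hence $t=l/2r_0$ has the density $(4/\pi)\sqrt{1-t^2}$, the mean path is $L=8r_0/3\pi$, and $R=(4/\pi)\int_0^1dt\sqrt{1-t^2}\,e^{-zt}$ with $z=2r_0\xi$. To first order in $\epsilon$, and at any opacity,
\beq
\frac{v_2}{\epsilon}=\Phi(z)=\frac z2\,
\frac{\int_0^1dt\,t\sqrt{1-t^2}\,e^{-zt}}{\int_0^1dt\,\sqrt{1-t^2}\,e^{-zt}},\qquad
z=\frac{3\pi}{4}\,\bar\kappa\Big(\frac{T}{Q_s}\Big)^{1/3}Q_sL\,\tau^{1/3}.
\label{Phi}
\eeq
Setting $T=Q_s$, as in \cite{abp}, and expanding in $z$, we get
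\beq
\frac{v_2}{\epsilon Q_sL}=\frac{\bar\kappa}{2}\,\tau^{1/3}
\Big[1-\Big(\frac{9\pi^2}{64}-1\Big)\bar\kappa\,Q_sL\,\tau^{1/3}+\dots\Big].
\eeq
This is Eq.~(\ref{abp}) with its coefficient and its first correction. Beyond the leading term the scaling variable is $Q_sL\tau^{1/3}$ rather than $\tau$.

Two properties of $\Phi$ will be used in the discussion. The derivative of $2\Phi/z$ is minus the variance of $t$ among the surviving partons, so $\Phi/z$ decreases. Also, $zR=(4/\pi)\int_0^zds\sqrt{1-s^2/z^2}\,e^{-s}$ increases with $z$, so $\Phi=-\frac12\,d\ln R/d\ln z$ stays below $1/2$.

\subsection{Sum rule}

For any constant $\chi_0>0$, Frullani's integral gives
\beq
\int_0^\infty\frac{d\xi}{\xi}\,\big[f(\xi\chi)-f(\xi\chi_0)\big]=-\ln\frac{\chi}{\chi_0}.
\eeq
Since $f$ is monotonic, the integrand has a fixed sign, and its modulus integrates to $|\ln(\chi/\chi_0)|$. We may therefore multiply by $\cos n\phi$ and average over $\phi$, $\br$ and the events under the integral. The terms with $\chi_0$ drop out, and Eq.~(\ref{sum}) follows.

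For a self-absorbing event the right-hand side can be related to the eccentricity. Let $\rho$ be bounded, with finite second moments. Using Eq.~(\ref{chord}) with $\ln\chi$ in place of $w$, we obtain
\beq
\Sigma_n=\langle h(\phi)\cos n\phi\rangle,\qquad h(\phi)=-\int du\,X\ln X.
\eeq
The area under $Rv_n$ is thus a harmonic of the Shannon entropy of the projected density.

Let $\rho_G$ be the Gaussian with the same first and second moments as $\rho$, and let $X_G$ be its projection. As is usual in statistics \cite{huber}, we split the entropy as
\beq
h=\frac12\ln(2\pi e\sigma_u^2)-J,\qquad J(\phi)=\int du\,X\ln\frac{X}{X_G}\ge0.
\eeq
We measure $\phi$ from the short principal axis of $\rho$. For any shape, the variance $\sigma_u^2$ of $u$ is proportional to $1+\varepsilon_2\cos2\phi$, where $\varepsilon_2$ is the second-moment eccentricity. Define $\epsilon$ by $\varepsilon_2=2\epsilon/(1+\epsilon^2)$, with $0\le\epsilon<1$. The first term of $h$ is then $\ln|1+\epsilon e^{2i\phi}|$ plus a constant, and its Fourier series is elementary. Since the positive part of $\cos n\phi$ has the mean $1/\pi$,
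\beq
\Big|\Sigma_{2m}-\frac{(-1)^{m-1}\epsilon^m}{2m}\Big|\le\frac{\max J-\min J}{\pi}.
\label{area}
\eeq

For an elliptic profile $J$ is constant, so $\Sigma_2=\epsilon/2$ exactly. For any other profile, relative entropy cannot increase under projection, so
\beq
J\le\int d^2r\,\rho\ln\frac{\rho}{\rho_G}\le\int d^2r\,\frac{(\rho-\rho_G)^2}{\rho_G}.
\eeq
The deviation from $\epsilon/2$ is thus of second order in the departure from a Gaussian. Finally, among symmetric log-concave distributions of given variance, the uniform one has the least entropy \cite{mnt}. Every centrally symmetric log-concave overlap therefore has $J\le\frac12\ln(\pi e/6)$, and the right-hand side of Eq.~(\ref{area}) is below $0.057$.

\subsection{Upper limit}

To prove Eq.~(\ref{limit}) we first show that, for unit vectors with $\bn=k_1\bn_1+k_2\bn_2$,
\beq
Y(\bn)\le k_1Y(\bn_1)+k_2Y(\bn_2)\qquad\text{if }k_1,k_2\ge1.
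\label{tri}
\eeq
Triangle inequalities for the entropy of projections were studied in \cite{bnt}.

The function $w$ is a positive superposition of a constant and of steps $\Theta(s-\chi)$. For the constant, Eq.~(\ref{tri}) is obvious. For a step, Eq.~(\ref{chord}) gives, for every interval $I$,
\beq
Y=\int du\,\min(X,s)\le s|I|+{\rm Prob}(u\notin I).
\eeq
As $X$ is unimodal, the set where $X>s$ is an interval, and equality holds for it. If that set is empty, we take a single point. Let $I_1$ and $I_2$ be these intervals for $\bn_1$ and $\bn_2$, and put $I=k_1I_1+k_2I_2$. Since $u=k_1u_1+k_2u_2$, we can have $u\notin I$ only if $u_1\notin I_1$ or $u_2\notin I_2$. Hence
\beq
Y(\bn)\le\sum_{i=1,2}\big[k_i\,s|I_i|+{\rm Prob}(u_i\notin I_i)\big],
\eeq
and Eq.~(\ref{tri}) follows from $k_i\ge1$.

The reference axis is arbitrary, so it is enough to prove $v_2\le1/3$. We may replace $Y(\phi)$ by $Y(\phi)+Y(-\phi)$, which affects neither $v_2$ nor Eq.~(\ref{tri}). From now on we regard $Y$ as a function of $\theta=\pi/2-\phi$, so that $\bn=(\sin\theta,\cos\theta)$ and $Y(\pi-\theta)=Y(\theta)$. In view of Eq.~(\ref{recip}), the claim $\langle(1-3\cos2\phi)Y\rangle\ge0$ becomes
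\beq
\int_{\theta_0}^{\pi/2}d\theta\,|\omega|\,Y\le\int_0^{\theta_0}d\theta\,\omega\,Y,\qquad \omega(\theta)=3\cos^2\theta-1,
\label{goal}
\eeq
where $\theta_0=\arccos(1/\sqrt3)=0.9553\ldots$ is the zero of $\omega$. We shall obtain it by integrating Eq.~(\ref{tri}) over a family of triangles.

To construct the family, introduce the primitives of $\omega\sin\theta$ and $\omega\cos\theta$,
\beq
H(\theta)=\cos\theta\sin^2\theta=\tfrac14(\cos\theta-\cos3\theta),\qquad V(\theta)=2\sin\theta-\sin^3\theta.
\eeq
On $[0,\theta_0]$ they increase from zero to their maxima $H_0$ and $V_0=\frac43\sqrt{2/3}=1.0886\ldots$ They then decrease to $H(\pi/2)=0$ and $V(\pi/2)=1$. For each $\theta_3\in(\theta_0,\pi/2)$ we define angles $0<\theta_1<\theta_2<\theta_0$ by
\beq
H(\theta_2)-H(\theta_1)=H(\theta_3),\qquad V(\theta_1)+V(\theta_2)+V(\theta_3)=2V_0.
\label{fam}
\eeq

There is exactly one solution. Indeed, lower $\theta_2$ from $\theta_0$ while keeping the second equation satisfied. Then $\theta_1$ rises until the two angles meet, and $H(\theta_2)-H(\theta_1)$ falls strictly to zero. Its initial value exceeds $H(\theta_3)$, because $dH=\tan\theta\,dV$ gives, at $\theta_2=\theta_0$,
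\beq
H(\theta_1)<\tan\theta_0\,V(\theta_1)=\tan\theta_0\,[V_0-V(\theta_3)]<H_0-H(\theta_3).
\eeq

The Jacobian of Eq.~(\ref{fam}) has modulus $\omega(\theta_1)\omega(\theta_2)\sin(\theta_1+\theta_2)>0$, so the solution is smooth. Differentiating, we find
\beq
\omega(\theta_1)\,d\theta_1=k_1|\omega(\theta_3)|\,d\theta_3,\qquad
-\omega(\theta_2)\,d\theta_2=k_2|\omega(\theta_3)|\,d\theta_3,
\label{meas}
\eeq
where
\beq
k_1=\frac{\sin(\theta_2+\theta_3)}{\sin(\theta_1+\theta_2)}>0,\qquad
k_2=\frac{\sin(\theta_3-\theta_1)}{\sin(\theta_1+\theta_2)}>0.
\eeq
These are precisely the coefficients in $\bn(\theta_3)=k_1\bn(\theta_1)+k_2\bn(\pi-\theta_2)$. By Eqs.~(\ref{fam}) and (\ref{meas}), as $\theta_3$ runs from $\theta_0$ to $\pi/2$, the angle $\theta_1$ rises from $0$ to $\theta_*$ and $\theta_2$ falls from $\theta_0$ to $\theta_*$. Here $V(\theta_*)=V_0-1/2=0.5886\ldots$ Since $V(1/3)>0.61$, we have $\theta_*<1/3$.

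We must check that $k_1,k_2\ge1$. The sides $1$, $k_2$ and $k_1$ of the triangle lie opposite the angles $\theta_1+\theta_2$, $\theta_3-\theta_1$ and $\pi-\theta_2-\theta_3$. The first of these angles is the smallest, as required, if
\beq
2\theta_1\le\theta_3-\theta_2\qquad\text{and}\qquad\theta_2+\theta_3\le\frac{2\pi}{3}.
\label{adm}
\eeq

For the first condition, note that $V$ is concave on $[0,\theta_0]$. Therefore
\beq
V(\theta_1)\ge\frac{V(\theta_*)}{\theta_*}\,\theta_1>1.76\,\theta_1,\qquad
V_0-V(\theta_2)\le\frac{\theta_0-\theta_2}{2(\theta_0-\theta_*)}<0.81\,(\theta_0-\theta_2).
\label{est}
\eeq
On $[\theta_0,\pi/2]$ we have $|V'|=\cos\theta-3\cos^3\theta\le2/9$, so that $V_0-V(\theta_3)\le\frac29(\theta_3-\theta_0)$. The second of Eqs.~(\ref{fam}) then gives $1.76\,\theta_1<0.81\,(\theta_3-\theta_2)$, which implies the first condition.

Suppose that the second condition fails. Then $\theta_2>\pi/6$, so that $V(\theta_1)<2V_0-\frac78-1<0.31$. By Eq.~(\ref{est}), $\theta_1<0.177$, and so $H(\theta_1)\le\theta_1^2<0.032$. On the other hand $\theta_3>2\pi/3-\theta_2>\theta_0$, and the first of Eqs.~(\ref{fam}) gives
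\beq
H(\theta_1)>H(\theta_2)-H\Big(\frac{2\pi}{3}-\theta_2\Big)
=\frac{\sqrt3}{4}\sin\Big(\frac\pi3-\theta_2\Big)
>\frac{\sqrt3}{4}\sin\Big(\frac\pi3-\theta_0\Big)>0.039.
\eeq
This contradiction establishes Eq.~(\ref{adm}).

Thus $Y(\theta_3)\le k_1Y(\theta_1)+k_2Y(\theta_2)$ along the whole family. We multiply by $|\omega(\theta_3)|$, integrate over $\theta_3$ and use Eq.~(\ref{meas}). The two terms on the right become the integrals of $\omega Y$ over $[0,\theta_*]$ and $[\theta_*,\theta_0]$. This is Eq.~(\ref{goal}), and Eq.~(\ref{limit}) is proved. The thin opaque ellipse considered above approaches the limit.

\section{Discussion}

In small systems the quenching is weak. When it is linear in the opacity, $1-Y\propto\ell^\beta$ and Eq.~(\ref{law}) becomes algebraic:
\beq
R\,\Big[v_2+\varepsilon_2\Big(1-\frac\beta4\Big)v_4\Big]=\frac{\beta\varepsilon_2}{4}\,(1-R).
\eeq
This is the form, exact in the eccentricity, of the proportionality between $v_2$ and $1-R_{AA}$ found in \cite{djor}. Recent calculations disagree on whether energy loss produces a measurable $v_2$ in light-ion collisions \cite{bert,karmakar}. For models of the form (\ref{scal}), the sum rule shows that the area under $Rv_2$ depends only on how $\ln\chi$ is correlated with the reference plane. It cannot be changed by rescaling the coupling or by choosing other quenching weights.

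At high $p_T$, Eq.~(\ref{v2}) shows that the path-length fluctuations left out in \cite{af} change the function $R_{AA}(p_T)$ but not the relation (\ref{af}). For $\beta=1$ the leading relative correction to that relation is $\epsilon^2/8$ for a dilute medium and $-3\epsilon^2/8$ for an opaque uniform one. This explains why it remains accurate at sizable eccentricity. The exact law can also be used without differentiating data. For $a=-1$ and any window of momenta in which Eq.~(\ref{Dp}) holds,
\beq
\int_{p_1}^{p_2}\frac{dp}{p}\,R_{AA}\,(v_2+\varepsilon_2v_4)
=\frac{\beta\varepsilon_2}{4}\Big[R_{AA}(1-v_4)\Big]_{p_1}^{p_2},
\eeq
with $v_4$ measured relative to the elliptic plane.

At low $p_T$ the data were fitted by $v_2/(\epsilon Q_sL)=0.1264\,\tau^b$ with $b=0.404\pm0.025$ \cite{admps,abp}. Since $\Phi/z$ decreases, higher orders in $z$ lower the exponent below $1/3$, and they cannot account for this value of $b$. Moreover $\Phi<1/2$, whereas the fit gives $v_2/\epsilon>1/2$ once $Q_sL\tau^b$ exceeds about 4, in the units of that fit. Data in this range cannot be described by Eq.~(\ref{Phi}) for any $\bar\kappa$. This is the difficulty noted at larger momenta in \cite{shuryak}.

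The number $1/3$ in Eq.~(\ref{limit}) is the largest value taken by the formula of \cite{voloshin} for an opaque almond. What we have added is that no finite opacity, no other convex shape and no other monotonic quenching law can exceed it. The corresponding statement for $v_4$ is false. For an opaque convex overlap $Y$ is proportional to the width, so that $Y+Y''\ge0$ and $|v_4|\le1/15$. But a long strip that transmits only paths shorter than twice its thickness has $Y=\min(1,2|\cos\phi|)$, which gives $|v_4|\approx0.13$.

As for the odd harmonics, Eq.~(\ref{recip}) shows that they vanish in every self-absorbing event, whatever its shape and opacity. A related selection rule appears at first order in kinetic theory \cite{soloveva}. Triangular flow from energy loss therefore requires a departure from Eq.~(\ref{self}), and a varying string tension provides one.

Let $T(\br)=T[1+\delta(\br)]$ inside the overlap, and let the local spectrum be $T(\br)^\nu e^{-p_0/T(\br)}$. To first order in $\bar\kappa$, the third harmonic of the yield is $-\bar\kappa p^{2/3}B[g_1,g_2]$. Here $g_1=T(\br)^{\nu-1}e^{-p/T(\br)}$, $g_2=T(\br)^{4/3}$ and
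\beq
B[g_1,g_2]=\frac1{2\pi}\int d^2r\,d^2r'\,g_1(\br)\,g_2(\br')\,\frac{\cos3\phi_{\br'-\br}}{|\br'-\br|},
\eeq
with both integrals taken over the overlap. The form $B$ is antisymmetric, so to first order in $\delta$
\beq
v_3=-\frac{\xi}{A}\Big(\frac pT+\nu-\frac73\Big)B[\delta,1].
\eeq
This contains a term in $\tau^{5/6}$ at the same order as the term in $\tau^{1/3}$. The departure of $v_3$ from $\tau^{1/3}$ reported in \cite{abp} therefore does not by itself exclude energy loss as its origin.

Our results have definite limits, and we have made no new comparison with data. All of them assume straight trajectories. Equation (\ref{law}) requires a common, time-independent axis ratio. It does not describe the decrease of the eccentricity during transverse expansion, which is known to reduce $v_2$ \cite{expansion}. The sum rule (\ref{sum}) allows for any expansion, but it involves all values of $\xi$, so applying it to data requires an extrapolation. The limit (\ref{limit}) is not claimed for events whose projections have several maxima.

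\section{Conclusions}

We have shown that energy loss in an elliptic medium ties the even flow harmonics to the suppression factor through a three-term relation. This relation is exact in the eccentricity and the opacity, and it does not involve the density profile. The known scaling laws are its leading terms. In the string model it gives the complete scaling function at first order in $\epsilon$, of which $\tau^{1/3}$ is the weak-quenching limit.

For arbitrary geometry and quenching of the scaling form, the area under $Rv_n$ is fixed by the logarithm of the opacity. In a self-absorbing medium the area under $Rv_2$ is $\epsilon/2$, up to an explicitly bounded correction. If such a medium is log-concave, its elliptic flow never exceeds $1/3$.

\end{document}
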